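\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem}{Theorem}
\newcommand{\sd}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\case}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A short proof of the dimension bound for compact\\[3pt]
hyperbolic Coxeter $d$-polytopes with $d+4$ facets}

\vspace{15pt}
\parbox{12cm}{\small {\it Abstract.}
Felikson and Tumarkin proved that a compact hyperbolic Coxeter $d$-polytope
with $d+4$ facets has dimension at most $7$. We give a short proof that treats
all $d\ge 8$ at once and can be checked by hand. It does not use the
classification of Coxeter polytopes with $d+2$ or $d+3$ facets.}
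\end{center}

\tableofcontents

\section*{Introduction}

The fundamental chambers of cocompact discrete reflection groups in
$\mathbb H^d$ are the compact Coxeter polytopes, that is, the compact convex
polytopes in which every dihedral angle has the form $\pi/m$ with integer $m$.
Their spherical and Euclidean counterparts were found by Coxeter~\cite{C}.
In the hyperbolic case no such list exists. Vinberg~\cite{V2} showed that
$d\le 29$, a recent preprint of Kolpakov~\cite{Ko} lowers this to $17$, and
the known examples have $d\le 8$.

Much more is known when the number of facets is small. The case of $d+1$
facets is due to Lann\'er~\cite{L}, that of $d+2$ facets to
Kaplinskaja~\cite{K} and Esselmann~\cite{E2}, and that of $d+3$ facets to
Esselmann~\cite{E1} and Tumarkin~\cite{T}. The main theorem of Felikson and
Tumarkin in~\cite{FT} says that {\it a compact hyperbolic Coxeter $d$-polytope
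cannot have $d+4$ facets if $d\ge 8$.} Bugaenko~\cite{Bu} constructed such a
polytope for $d=7$, so the bound cannot be improved. A separate theorem
of~\cite{FT}, which is not reproved here, shows that his $7$-dimensional
example is the only one. The lists for $d=4,5$ (see~\cite{Bur}) and for
$d=6$ (see~\cite{M}) were obtained later with the help of a computer.

\bigskip

In this paper we give a new proof of the bound $d\le 7$. The only earlier
proof we know is the original one. It relies on the lists of polytopes with
$d+2$ and $d+3$ facets (the latter is computer assisted), on the results of
Borcherds~\cite{Bo} and Allcock~\cite{A} about Coxeter faces, on the existence
of two disjoint facets~\cite{FT2}, and on Gale diagrams and a theory of
liftings. We use none of these. We need only Vinberg's description of faces,
the lists of Coxeter and Lann\'er, and the fact that a simple $m$-polytope with
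$m+2$ facets is combinatorially a product of two simplices.

Several ingredients come from earlier work. Counting bad neighbors, and
applying the count to subdiagrams $H_4$ and $F_4$, is the method of~\cite{FT}.
The configuration with which the proof of Lemma~\ref{noHF} starts appears
in~\cite[Section~5]{FT}, and the subdiagrams that we call bases are used
in~\cite{FT,FT2}. The study of Coxeter polytopes through missing faces goes
back to~\cite{E1}, and local determinants to~\cite{V2}. The saving comes from
one change of approach. Instead of finding the face defined by $H_4$ or $F_4$
in a list, we leave this face along an edge of the polytope and ask which
facet lies at the other end (Lemma~\ref{exchange}). This produces large
connected elliptic diagrams, whose shape is very restricted.

Section~\ref{prelim} collects the standard facts, and Section~\ref{local}
contains all the computations. In Section~\ref{HF} we exclude subdiagrams
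$H_4$ and $F_4$, and with them Lann\'er diagrams of order $5$.
Section~\ref{four} excludes Lann\'er diagrams of order $4$, and
Section~\ref{final} completes the proof.

\section{Preliminaries}
\label{prelim}

\subsection*{Coxeter diagrams}

{\bf 1.} Let $P\subset\mathbb H^d$ be a compact Coxeter polytope. The nodes of
its diagram $\Sigma$ are the facets of $P$. Two facets meeting at an angle
$\pi/m$, $m\ge3$, are joined by an edge with {\it label} $m$ and {\it weight}
$\cos(\pi/m)$. The edge is {\it simple} if $m=3$ and {\it multiple} otherwise.
Two disjoint facets are joined by a {\it dotted} edge, with label $\infty$ and
weight $\cosh\rho>1$, where $\rho$ is the distance between their hyperplanes.
The label of an edge $xy$ is written $[x,y]$. The outer unit normals
$e_x\in\mathbb R^{d,1}$ satisfy $(e_x,e_y)=-w$ if $xy$ is an edge of weight
$w$, and are orthogonal if there is no edge.

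All subdiagrams are induced. We write $\sd{X,Y,v,\dots}$ for the subdiagram
spanned by the listed subdiagrams and nodes, $|X|$ for the {\it order} (number
of nodes) of $X$, and $\det X$ for the determinant of its Gram matrix. A {\it
neighbor} of $X$ is a node outside $X$ joined with $X$. A subdiagram is {\it
elliptic} if its Gram matrix is positive definite. We use the following
results of Vinberg~\cite{V1}.

\begin{itemize}
\item[(V1)] $P$ is simple. A set $Z$ of facets has a common point if and only
if $Z$ is elliptic, and then it defines a face $P(Z)$ of dimension $d-|Z|$.
Thus maximal elliptic subdiagrams of $\Sigma$ have order $d$.
\item[(V2)] $\Sigma$ has no parabolic (affine) subdiagrams. Its minimal
non-elliptic subdiagrams are {\it Lann\'er diagrams}.
\item[(V3)] Any two disjoint non-elliptic subdiagrams are joined by an edge,
since otherwise the Gram matrix of $\Sigma$ would have two negative
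eigenvalues.
\end{itemize}

\noindent
{\bf 2.} A {\it branch node} of a diagram is a node of valency at least $3$ in
that diagram. Coxeter's list~\cite{C} has the following properties.

\begin{itemize}
\item[(E1)] A connected elliptic diagram is a tree without dotted edges. The
number of its branch nodes plus the number of its multiple edges is at most
one.
\item[(E2)] A connected elliptic diagram with a label $\ge5$ is a single edge,
$H_3$ or $H_4$. A connected elliptic diagram containing $F_4$ equals $F_4$.
\item[(E3)] Inside an elliptic diagram, a subdiagram $H_3$ or $B_3$ has at
most one neighbor. With this neighbor it spans $H_4$, $B_4$ or $F_4$.
\end{itemize}

\noindent
{\bf 3.} Write $[m_1,m_2,\dots]$ for a path and $(m_1,m_2,\dots)$ for a cycle
with the given consecutive labels. For instance, $B_3=[4,3]$, $H_3=[5,3]$,
$F_4=[3,4,3]$ and $H_4=[5,3,3]$. Let $[5,3^{1,1}]$ and $[5,3,3^{1,1}]$ be
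obtained from $[5,3]$ and $[5,3,3]$ by joining a new node to the last but one
node by a simple edge. The Lann\'er diagrams~\cite{L} are as follows.

\begin{center}
\begin{tabular}{|c|l|}
\hline
order & diagrams\\
\hline
2 & a dotted edge\\
3 & three nodes with angles $\frac\pi k,\frac\pi l,\frac\pi m$, where
    $\frac1k+\frac1l+\frac1m<1$\\
4 & $[3,5,3]$, $[5,3,4]$, $[5,3,5]$, $[5,3^{1,1}]$,\\
  & $(4,3,3,3)$, $(5,3,3,3)$, $(4,3,4,3)$, $(5,3,4,3)$, $(5,3,5,3)$\\
5 & $[5,3,3,3]$, $[5,3,3,4]$, $[5,3,3,5]$, $[5,3,3^{1,1}]$, $(4,3,3,3,3)$\\
\hline
\end{tabular}
\end{center}

Each of them is connected and has a non-simple edge. Hence {\it a subdiagram
of $\Sigma$ with only simple edges is elliptic.}

Let $L$ be a Lann\'er diagram with $|L|\ge3$. A {\it base} of $L$ is an edge
with the largest label if $|L|=3$, a subdiagram $H_3$ or $B_3$ if $|L|=4$, and
a subdiagram $H_4$ or $F_4$ if $|L|=5$. A base omits exactly one node of $L$.
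The table shows that some base contains an edge with the largest label in $L$,
and that $L$ has at least two bases if $|L|=4$.

\subsection*{Faces and bad neighbors}

{\it From now on we assume, for a contradiction, that $|\Sigma|=d+4$ and
$d\ge8$.}

Let $Z$ be elliptic. A node $x\notin Z$ {\it extends} $Z$ if $\sd{Z,x}$ is
elliptic, and is a {\it bad neighbor} of $Z$ otherwise. The nodes extending
$Z$ span a subdiagram $\ov Z$ and correspond to the facets of $P(Z)$. A {\it
missing face} of $P(Z)$ is a minimal set $M\subset\ov Z$ such that $\sd{Z,M}$
is not elliptic. By minimality, every Lann\'er subdiagram of $\sd{Z,M}$
contains $M$. In particular, $|M|\le5$.

\begin{lemma}
\label{faces}
An elliptic subdiagram $Z$ with $|Z|<d$ has at most three bad neighbors. If it
has three, then $\ov Z$ is a missing face of $P(Z)$. If it has two, then
$P(Z)$ has exactly two missing faces, and they partition $\ov Z$. If
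$|Z|=d-1$, then exactly two nodes extend $Z$.
\end{lemma}

\begin{proof}
If $Z$ has $b$ bad neighbors, then $P(Z)$ is a simple polytope of dimension
$m=d-|Z|$ with $m+4-b$ facets. So $b\le 3$. The face is a simplex for $b=3$,
and is combinatorially a product of two simplices for $b=2$
(see~\cite[Section~6.1]{G} for the dual statement). For $m=1$ it is a segment.
\end{proof}

\begin{lemma}
\label{three}
Every Lann\'er diagram $L\subset\Sigma$ has at least three neighbors.
\end{lemma}

\begin{proof}
Delete from $\Sigma$ one node of $L$ and all neighbors of $L$. By (V3) the
rest is elliptic, so at least four nodes were deleted.
\end{proof}

\section{Local determinants}
\label{local}

For elliptic $Z$ and $x\notin Z$ put
$$\delta(Z,x)=-\frac{\det\sd{Z,x}}{\det Z}={\bf w}^TG^{-1}{\bf w}-1,$$
where $G$ is the Gram matrix of $Z$ and $\bf w$ is the vector of weights of
the edges from $x$ to $Z$. Up to sign, this is the local determinant
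of~\cite{V2}, and the next lemma is a form of Vinberg's criterion from that
paper.

\begin{lemma}
\label{vinberg}
Let $\sd{Z,x}$ and $\sd{Z',y}$ be disjoint and joined only by the edge $xy$,
of weight $w$. If $\delta(Z,x)$ and $\delta(Z',y)$ are positive, then
$w^2\ge\delta(Z,x)\,\delta(Z',y)$.
\end{lemma}

\begin{proof}
Let $f$ be the component of $e_x$ orthogonal to the normals of $Z$, and $f'$
the component of $e_y$ orthogonal to those of $Z'$. Then $(f,f)=-\delta(Z,x)$,
$(f',f')=-\delta(Z',y)$ and $(f,f')=-w$. Apply the reverse Cauchy--Schwarz
inequality in $\mathbb R^{d,1}$.
\end{proof}

Put $\tau=(1+\sqrt5)/2$, so that $\tau^2=\tau+1$. Since $\Sigma$ contains
neither $\wt F_4=[3,3,4,3]$ nor $\wt C_3=[4,3,4]$, we have:
\begin{equation}
\label{end}
\text{if a node is joined with $F_4$ only at one leaf, then this edge has
label $\ge5$.}
\end{equation}

\begin{lemma}
\label{values}
{\rm(1)} If $v$ is a neighbor of a subdiagram $S$ of type $H_4$ or $F_4$, then
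$\delta(S,v)\ge\tau$.

{\rm(2)} Let $W=L\sm l$ be a base of a Lann\'er diagram. If $|L|=3$, then
$\delta(W,l)>0.32$. If $|L|\ge4$, then $\delta(W,l)>0.8$, except that
$\delta(W,l)=(\sqrt5-1)/4$ for $L=[5,3,4]$, $W=B_3$.

{\rm(3)} If a Lann\'er diagram $L$ is a cycle of order $3$ or $4$, then
$\delta(L\sm l,l)>0.23$ for all $l\in L$.
\end{lemma}

\begin{proof}
We have $\det B_3=\frac14$, $\det H_3=\frac{3-\sqrt5}8$, $\det F_4=\frac1{16}$
and $\det H_4=\frac{7-3\sqrt5}{32}$.

(1) The matrix $G^{-1}$ has non-negative entries, and its diagonal entries are
$\det(S\sm x)/\det S$. Every edge has weight at least $\frac12$. For $H_4$ the
smallest diagonal entry is $\det H_3/\det H_4=4\tau^2$, so
$\delta+1\ge\tau^2$. For $F_4$ the diagonal is $4,12,12,4$, and the entry
indexed by the two leaves is $2\sqrt2$. So $\delta+1\ge3$ if $v$ is joined with
an inner node, and $\delta+1\ge2+\sqrt2$ if it is joined with both leaves.
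Otherwise \eqref{end} gives $\delta+1\ge4\cos^2\frac\pi5=\tau^2$.

(2) Let $|L|=3$. Let $r$ be the weight of $W$, and let $p,q\ge0$ be the other
two weights. Then
$$\delta(W,l)=\frac{p^2+q^2+2pqr}{1-r^2}-1$$
increases with $p,q,r$. The minimal Lann\'er triples $k\le l\le m$ are
$2,3,7$; \ $2,4,5$; \ $3,3,4$. They give $0.327\ldots$, $0.447\ldots$ and
$0.707\ldots$

Let $|L|=4$. A path with weights $p,q,r$ has determinant $(1-p^2)(1-r^2)-q^2$.
So $-\det L$ equals $\frac{\sqrt5-1}{16}=0.077\ldots$ for $[5,3,4]$, and is
larger for $[3,5,3]$ and $[5,3,5]$. For $[5,3^{1,1}]$ it equals
$\frac{\sqrt5-1}8$. A Lann\'er cycle with weights $p,\frac12,r,\frac12$ has
$$-\det L=\tfrac7{16}+\tfrac12pr-(1-p^2)(1-r^2)\ge\tfrac{1+2\sqrt2}{16}>0.23.$$
Thus $\delta(W,l)\ge\frac{\sqrt5-1}{16}\big/\det H_3=\tau/2>0.8$ if $W=H_3$.
If $W=B_3$, then either $L=[5,3,4]$, or $L$ is a cycle and
$\delta(W,l)>0.92$. For $|L|=5$ use (1).

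(3) We have $-\det L>0.23$: for order $4$ see above, and for order $3$ the
minimum is $\sqrt2/4$. An elliptic diagram has determinant at most $1$.
\end{proof}

By (E2), all neighbors of a subdiagram $S$ of type $H_4$ or $F_4$ are bad. So
$\ov S$ consists of the nodes outside $S$ that are not joined with $S$, and
the missing faces of $P(S)$ are the Lann\'er subdiagrams of $\ov S$. By (V3),
{\it every neighbor of $S$ is joined with every Lann\'er subdiagram of
$\ov S$.}

\begin{lemma}
\label{edge}
Let $v$ be a neighbor of a subdiagram $S$ of type $H_4$ or $F_4$. Suppose that
$v$ is joined with a Lann\'er diagram $L\subset\ov S$ by a single edge $vl$.
\begin{itemize}
\item[\rm(a)] If $|L|=3$ and $L\sm l$ is a base, then $[v,l]\ge5$.
\item[\rm(b)] If $|L|\ge4$ and $L\sm l$ is a base, then $[v,l]\ge4$. Moreover,
$vl$ is dotted unless $L=[5,3,4]$ and $L\sm l=B_3$.
\item[\rm(c)] If $L$ is a cycle of order $3$ or $4$, then $[v,l]\ge4$.
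\end{itemize}
\end{lemma}

\begin{proof}
By the two preceding lemmas, the weight $w$ of $vl$ satisfies
$w^2\ge\tau\,\delta(L\sm l,l)$. This exceeds $\frac14$ in all cases, exceeds
$\frac12$ in (a), and exceeds $1$ in (b) apart from the exception.
\end{proof}

\section{Absence of subdiagrams $H_4$ and $F_4$}
\label{HF}

In this section $S\subset\Sigma$ is an arbitrary subdiagram of type $H_4$ or
$F_4$. It has at least one neighbor, since otherwise $\ov S$ would be the
whole of $\Sigma\sm S$, whereas $\Sigma$ is connected~\cite{V1}. By
Lemma~\ref{faces} it has at most three. We exclude these possibilities in
turn.

\begin{lemma}
\label{exchange}
Let $s\in S$, and let $Z\subset\ov S$ be elliptic or empty. Then some neighbor
of $S$ extends $\sd{S\sm s,Z}$.
\end{lemma}

\begin{proof}
We may enlarge $Z$ to a maximal elliptic subdiagram of $\ov S$. Then
$\sd{S,Z}$ is maximal in $\Sigma$, so $\sd{S\sm s,Z}$ has order $d-1$ and is
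extended by a node other than $s$. By the maximality of $Z$, this node is not
in $\ov S$.
\end{proof}

\begin{lemma}
\label{one}
$S$ cannot have exactly one neighbor.
\end{lemma}

\begin{proof}
Let $v$ be the only neighbor. We claim that $\ov S$ contains a Lann\'er
diagram $L$ with $|L|\ge3$. It contains some Lann\'er diagram; suppose that
this is a dotted edge $zz'$. Then $v$ and $z'$ are bad neighbors of
$\sd{S,z}$. By Lemma~\ref{faces}, the face $P(\sd{S,z})$ has either one
missing face of order $d-4\ge4$, or two of total order $d-3\ge5$. A missing
face of order at least $3$ lies in a Lann\'er subdiagram of $\ov S$, which
proves the claim.

Choose $s\in S$ so that $\sd{S\sm s,v}$ is connected. Let $Y$ be any connected
proper subdiagram of $L$ joined with $v$. By Lemma~\ref{exchange},
$\sd{S\sm s,v,Y}$ is a connected elliptic diagram of order at least $5$. So it
is a tree with at most one multiple edge, no label $\ge5$, and no $F_4$.

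In particular, the edges from $v$ to $L$ have labels $\le4$. Take a base $W$
containing an edge with the largest label in $L$. By Lemma~\ref{edge}(a),(b),
the node $v$ is joined with $W$. Taking $Y=W$, we see that $W$ is $[4]$ or
$B_3$. Hence $L$ has order $3$ or $4$ and labels $\le4$, so it is a cycle. Any
two nodes of $L$ then lie in a connected proper subdiagram, so only one edge
joins $v$ with $L$. This edge ends in $W$ and is therefore simple. This
contradicts Lemma~\ref{edge}(c).
\end{proof}

\begin{lemma}
\label{two}
$S$ cannot have exactly two neighbors.
\end{lemma}

\begin{proof}
Let $u,v$ be the neighbors. By Lemma~\ref{faces}, $\ov S$ is partitioned into
two Lann\'er diagrams $L_1,L_2$ and contains no others. Here
$|L_1|+|L_2|=d-2\ge6$, and we assume $|L_1|\ge|L_2|$. Each of $u,v$ is joined
with both $L_1$ and $L_2$. Choose $X=S\sm s$ joined with both $u$ and $v$. By
Lemma~\ref{exchange},
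\begin{equation}
\label{uv}
\text{for every elliptic $Z\subset\ov S$, one of $u,v$ extends $\sd{X,Z}$.}
\end{equation}
If this node is joined with both $Z\cap L_1$ and $Z\cap L_2$, then it is a
branch node of the extended diagram. By (E1), its component then has no
multiple edge and no other branch node.

\case{Case 1:} $|L_1|=5$. Let $W=L_1\sm l$ be a base. One of $u,v$, say $v$,
extends $W$ and so is not joined with it. By Lemma~\ref{edge}(b), $vl$ is
dotted. Let $z\in L_2$ be joined with $u$. By \eqref{uv}, $u$ extends
$\sd{X,Y,z}$ for every proper subdiagram $Y\subset L_1$ containing $l$. In
particular $ul$ is not dotted, so by Lemma~\ref{edge}(b) $u$ is joined with
some $y\in W$.

If $y$ lies in a subdiagram $H_3$ or $B_3$ of $W$, let $Y$ consist of this
subdiagram and $l$. Then the component of the branch node $u$ has a multiple
edge. Otherwise $W=H_4$ and $y$ is its leaf on a simple edge. Let $Y$ be $L_1$
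without the other leaf of $W$. Then the node of $W$ joined with $l$ is a second
branch node in the component of $u$. Both outcomes contradict (E1).

\case{Case 2:} $|L_1|=4$. Take two bases $W=L_1\sm l$ and $W'=L_1\sm l'$. They
cover $L_1$, so by (V3) we may assume that some $z'\in L_2$ is joined with
$W'$. Say $v$ extends $\sd{X,W',z'}$. By (E3), $v$ is not joined with $W'$. So
$[v,l']\ge4$ by Lemma~\ref{edge}(b), and $v$ is a bad neighbor of $W$. Hence
$u$ extends $\sd{X,W,z}$, where $z\in L_2$ is joined with $u$. As $W$ has a
multiple edge, $u$ is not joined with $W$.

Now Lemma~\ref{edge}(b) applies to both $ul$ and $vl'$. If both are dotted,
then $Z=\sd{l,l'}$ violates \eqref{uv}. Otherwise $L_1=[5,3,4]$ with leaves
$l,l'$. One of the two edges is dotted, and the other is multiple and ends on
the edge $E\subset L_1$ with label $5$. Then the diagram $Z=\sd{l,l',E}$, of
order $3$, violates \eqref{uv}.

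\case{Case 3:} $|L_1|=|L_2|=3$. Let $W_i=L_i\sm l_i$ be a base of $L_i$, and
let $E_i$ be any edge of $L_i$ containing $l_i$. Apply \eqref{uv} to $W_1$
together with at most two nodes of $L_2$ that include a neighbor of $u$ and a
neighbor of $v$. Since $W_1$ is multiple, the extending node is not joined
with $W_1$. In the same way, one of $u,v$ is not joined with $W_2$.

If one of $u,v$ is not joined with $W_i$, then its edge to $l_i$ has label
$\ge5$ by Lemma~\ref{edge}(a). By (E2) this node does not extend $\sd{X,E_i}$,
because neither end of that edge would be a leaf.

Say $v$ is not joined with $W_1$. Then $u$ extends $\sd{X,E_1,E_2}$, so $u$ is
joined with $W_2$. Hence $v$ is not joined with $W_2$ either, and the roles of
$L_1$ and $L_2$ are symmetric. Next, $u$ extends $\sd{X,E_1,W_2}$. So $W_2$ has
label at most $5$, and $u$ is not joined with $E_1$. Since $u$ is joined with
$L_1$ and $E_1$ was any edge at $l_1$, the diagram $L_1$ is not a cycle.

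By symmetry, both $L_i$ are paths with labels $\le5$, that is, $[5,4]$ or
$[5,5]$. So every node of $L_i$ lies on a multiple edge of $L_i$. An edge
between $L_1$ and $L_2$ now gives a connected diagram with two multiple edges
that contains neither $L_1$ nor $L_2$. This contradicts (E1).
\end{proof}

\begin{lemma}
\label{noHF}
$\Sigma$ has no subdiagram $H_4$ or $F_4$, and hence no Lann\'er subdiagram of
order $5$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{one} and~\ref{two}, every such subdiagram $S$ has three
neighbors. So $\ov S$ is a Lann\'er diagram of order $d-3$, which forces
$d=8$. Write $\ov S=\sd{S',r}$, where $S'$ is a base. The three neighbors of
$S'$ are $r$ and two neighbors $a,b$ of $S$. Let $v$ be the third neighbor of
$S$. Then $\ov{S'}=\sd{S,v}$ is a Lann\'er diagram, and $vr$ is dotted by
Lemma~\ref{edge}(b). Thus $\Sigma$ consists of the Lann\'er diagrams $\sd{S,v}$
and $\sd{S',r}$, joined only by $vr$, and of the nodes $a,b$, each joined with
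both $S$ and $S'$.

For $s\in S$, $s'\in S'$ and $t\in\{v,r\}$ consider the elliptic diagram
$$T(s,s',t)=\sd{S\sm s,\ S'\sm s',\ t}$$
of order $d-1$. Exactly one node other than $a,b$ extends it, namely $s'$ if
$t=v$ and $s$ if $t=r$. By Lemma~\ref{faces},
\begin{equation}
\label{ab}
\text{each $T(s,s',t)$ is extended by exactly one of $a,b$.}
\end{equation}
A maximal elliptic subdiagram of $\Sigma\sm a$ containing $b$ omits a node of
$S$, a node of $S'$ and one of $v,r$. It omits no fourth node of $\Sigma\sm a$,
since it would then have order less than $d$ and four bad neighbors. So $b$
extends some $T(s,s',t)$, and likewise so does $a$. Therefore
\begin{equation}
\label{notall}
\text{neither $a$ nor $b$ extends all the diagrams $T(s,s',t)$.}
\end{equation}
Let $x_1,\dots,x_4$ and $y_1,\dots,y_4$ be the consecutive nodes of $S$ and of
$S'$.

\case{Case 1:} one of $S,S'$, say $S$, is $F_4$. Then $\sd{S,v}$ is a cycle,
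and $T(x_1,y_1,v)$ contains $\sd{x_2,x_3,x_4,v}=B_4$. A node extending this
$B_4$ is not joined with $x_2,x_3,x_4$. So one of $a,b$ is joined with $S$ only
at $x_1$. Symmetrically, the other is joined with $S$ only at $x_4$. Both edges
have labels $\ge5$ by \eqref{end}. By (E2), neither $a$ nor $b$ extends the
path $\sd{x_3,x_4,v,x_1}\subset T(x_2,y_1,v)$. This contradicts \eqref{ab}.

\case{Case 2:} both $S$ and $S'$ are $H_4$, with $[x_1,x_2]=[y_1,y_2]=5$. Put
$A=S\sm x_1$ and $A'=S'\sm y_1$. The node $v$ is joined with $S$ by one edge,
which either ends in $x_4$, or is simple and ends in $x_3$. The same holds for
$r$ and $S'$.

Call a node {\it low on $S$} if it is joined with $x_1$ or $x_2$, and {\it low
on $S'$} if it is joined with $y_1$ or $y_2$. A node outside $S$ that is low on
$S$ does not extend $S\sm x_4=H_3$, and similarly for $S'$. By \eqref{ab} for
$T(x_4,y_4,v)$, we may assume that $a$ is low on neither side. Then both $v$
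and $a$ are joined with $\sd{x_3,x_4}$, so $\sd{A,a,v}$ has a branch node in
$A$. Likewise, $\sd{A',a,r}$ has a branch node in $A'$. We show that $a$ can be
chosen so that, in addition,
\begin{equation}
\label{both}
\text{$\sd{A,A',a,v}$ and $\sd{A,A',a,r}$ are elliptic.}
\end{equation}

\case{Case 2.1:} $b$ is low on neither side. Interchanging $a$ and $b$ if
necessary, we assume that $a$ extends $T(x_1,y_1,v)$. The elliptic diagram
$\sd{A,A',a}$ has bad neighbors $x_1$, $y_1$ and $b$, the last because it
closes a cycle. By Lemma~\ref{faces}, both $v$ and $r$ extend it.

\case{Case 2.2:} $b$ is low on both sides. Then $a$ extends $T(x_1,y_4,v)$ and
$T(x_4,y_1,r)$. So $\sd{A,a,v}$ and $\sd{A',a,r}$ are connected elliptic
diagrams with branch nodes, and all their edges are simple. Hence both diagrams
in \eqref{both} have only simple edges.

\case{Case 2.3:} $b$ is low on one side only, say on $S$. Then $b$ is joined
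with $A'$, so by (E2) it does not extend $\sd{x_1,x_2,A'}$. Hence $a$ extends
$T(x_3,y_1,t)$ and $T(x_4,y_1,t)$ for both values of $t$. The latter shows, by
(E2), that $a$ is not joined with $x_3$. So it is joined with $x_4$.

The connected elliptic diagram $\sd{x_4,a,A',r}$ has a branch node. Thus its
edges are simple, and so are all edges of $\sd{A,A',a,r}$. A non-simple edge of
$\sd{A,A',a,v}$ could now only be $va$ or $vx_4$. In either case the elliptic
diagram $\sd{v,x_4,a,A'}$ would be connected, so that edge would have label $4$
and $a$ would not be a branch node. Then $v$ is not joined with $a$, and
$\sd{v,x_4,x_3,a}$ is the parabolic diagram $\wt B_3$, contrary to (V2). So
both diagrams in \eqref{both} have only simple edges.

\medskip
This proves \eqref{both}. The two diagrams there are connected and have branch
nodes in $A$ and in $A'$ respectively. By (E1), all their edges are simple, and
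$a$ is joined with none of $x_3,y_3,v,r$. Now consider any diagram
$\sd{T(s,s',t),a}$. Its only possible non-simple edges are $x_1x_2$ and
$y_1y_2$. If it contains $x_1x_2$, then $s\in\{x_3,x_4\}$, and the component of
this edge lies in the elliptic diagram $\sd{x_1,x_2,x_3,v}$. The same applies
to $y_1y_2$, and the other components have only simple edges. So $a$ extends
every $T(s,s',t)$, which contradicts \eqref{notall}.
\end{proof}

\section{Absence of Lann\'er diagrams of order 4}
\label{four}

By Lemma~\ref{noHF}, all missing faces of all faces of $P$ have order at most
$4$. So Lemma~\ref{faces} gives:
\begin{equation}
\label{twobad}
\text{an elliptic diagram of order at most $4$ has at most two bad neighbors.}
\end{equation}

\begin{lemma}
\label{square}
Every Lann\'er diagram $L\subset\Sigma$ of order $4$ is the cycle $(4,3,3,3)$.
It has a base $W$ contained in a diagram $B$ of type $B_4$ such that $B$ has
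exactly two bad neighbors and $\ov B$ is not joined with $W$.
\end{lemma}

\begin{proof}
Two bases cover $L$. So by Lemma~\ref{three} some base $W=L\sm l$ has two
neighbors $y,y'$ outside $L$. Since $l$ is a bad neighbor of $W$, by
\eqref{twobad} we may assume that $y$ extends $W$. By (E3) and
Lemma~\ref{noHF}, $B=\sd{W,y}$ is of type $B_4$. Denote its consecutive nodes
by $w_1,w_2,w_3,y$, where $[w_1,w_2]=4$. By (E3), every other neighbor of $W$
is a bad neighbor of $B$. So $l$ and $y'$ are the only bad neighbors of $B$,
and $l,y,y'$ are the only neighbors of $W$.

A third neighbor $z$ of $L$ is therefore joined with $L$ only at $l$. Suppose
that $w_3l$ is a multiple edge. Then $\sd{w_2,w_3,l}$ has three bad neighbors:
$w_1$ completes $L$, the node $y$ creates a branch node, and $z$ could extend
it only to $F_4$. This contradicts \eqref{twobad}. The Lann\'er diagrams of
order $4$ containing $B_3$ are $[5,3,4]$, $(4,3,4,3)$, $(5,3,4,3)$ and
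$(4,3,3,3)$, and in the first three $w_3l$ is multiple.
\end{proof}

\begin{lemma}
\label{join}
Let $L,K\subset\Sigma$ be disjoint Lann\'er diagrams with $|L|=4$ and
$|K|\ge3$. Then some edge between them is not simple, or has an end on a
multiple edge of $L$ or of $K$.
\end{lemma}

\begin{proof}
Suppose not. By (V3) there is an edge $pq$ with $p\in L$ and $q\in K$. If
$|K|=4$, then $p$, $q$ and the two multiple edges span the parabolic diagram
$\wt C_5=[4,3,3,3,4]$.

Let $|K|=3$. Then $K\sm q$ is a base, so no other node of $K$ is joined with
$L$. If $q$ were joined with both nodes of $L$ off the multiple edge, we would
get $\wt A_2$. So $pq$ is the only edge between $L$ and $K$. As $L\sm p$ is a
base, Lemmas~\ref{vinberg} and~\ref{values}(2) give
$\frac14\ge0.8\cdot0.32$, which is false.
\end{proof}

\begin{lemma}
\label{onebad}
An elliptic diagram $Z$ of order at most $3$ has at most one bad neighbor.
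\end{lemma}

\begin{proof}
Otherwise it has exactly two, and the two missing faces of $P(Z)$ have total
order at least $7$. One of them, $L$, has order $4$ and so is itself a Lann\'er
diagram. The other, $M$, has order at least $3$ and lies in a Lann\'er diagram
$K\subset\sd{Z,M}$. Any three nodes of $L$ and any two nodes of $K$ span an
elliptic diagram, since they contain neither $L$ nor $M$.

Let $pq$ be any edge with $p\in L$ and $q\in K$, and let $W=B_3$ be a base of
$L$ containing $p$. By (E3) and Lemma~\ref{noHF}, $\sd{W,q}=B_4$. So $pq$ is
simple and $p$ is not on the multiple edge of $L$. By (E1), $q$ is not on a
multiple edge of $K$. This contradicts Lemma~\ref{join}.
\end{proof}

\begin{lemma}
\label{no4}
$\Sigma$ has no Lann\'er subdiagram of order $4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{onebad}, a node outside a Lann\'er diagram extends every proper
subdiagram of that Lann\'er diagram.

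Let $L=\sd{W,l}$ and $B=\sd{w_1,w_2,w_3,y}$ be as in the proof of
Lemma~\ref{square}. The two missing faces of $P(B)$ have total order
$d-2\ge6$, so one of them, $M$, has order at least $3$. It is disjoint from $L$
and not joined with $W$. If $M$ is not a Lann\'er diagram, then $\sd{M,y}$ is a
Lann\'er diagram of order $4$, hence a cycle. The two neighbors of $y$ in $M$
then span with $B$ an elliptic diagram in which $y$ is a branch node, contrary
to (E1). So $M$ is a Lann\'er diagram.

Every edge between $L$ and $M$ has the form $lz$ with $z\in M$. It is simple,
because $z$ extends $\sd{w_2,w_1,l}=B_3$. By Lemma~\ref{join}, some such $z$
lies on a multiple edge $zz'$ of $M$. Since $l$ extends $\sd{z,z'}$, the
diagram $\sd{w_2,w_1,l,z,z'}$ is $[4,3,3,4]$ or $[4,3,3,5]$. The first is
parabolic and the second contains $H_4$, so both are impossible.
\end{proof}

\section{Absence of polytopes in dimensions $\ge 8$}
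\label{final}

\begin{theorem}
A compact hyperbolic Coxeter $d$-polytope with $d+4$ facets has dimension
$d\le7$.
\end{theorem}

\begin{proof}
Suppose that $d\ge8$. By Lemmas~\ref{noHF} and~\ref{no4}, all Lann\'er
subdiagrams of $\Sigma$ have order at most $3$. Let $K\ne K'$ be two of them.
Choose $k\in K\sm K'$ and enlarge $K\sm k$ to a maximal elliptic subdiagram $Z$
of $\sd{K,K'}$. It omits $k$ and a node of $K'$, and both are bad neighbors of
$Z$. So $|Z|\ge4$ by Lemma~\ref{onebad}, and $|\sd{K,K'}|\ge6$. Thus any two
Lann\'er subdiagrams are disjoint and have order $3$. A maximal elliptic
subdiagram of $\Sigma$ omits one node from each Lann\'er subdiagram and nothing
else. Hence there are exactly four of them, $L_1,\dots,L_4$, and every diagram
with at most two nodes in each $L_i$ is elliptic.

Call a node of $L_i$ {\it plain} if it lies on no multiple edge of $L_i$. Each
$L_i$ has at most one plain node. For distinct $i,j,k$, property (E1) has two
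consequences.
\begin{itemize}
\item[(i)] Every edge between $L_i$ and $L_j$ has a plain end. Otherwise it
would connect two multiple edges inside an elliptic diagram.
\item[(ii)] If $p\in L_i$ is joined with $q\in L_j$ and with $q'\in L_k$, then
$q$ and $q'$ are plain. Indeed, suppose that $q$ lies on a multiple edge of
$L_j$. This edge, the node $q'$ and an edge of $L_i$ at $p$ span a connected
elliptic diagram in which $p$ is a branch node.
\end{itemize}

By (V3) we can choose one edge for each of the six pairs $L_i,L_j$. There are
at most four plain nodes, so by (i) two of these edges have a common end. Say
they are $p_1p_2$ and $p_1p_3$, where $p_i\in L_i$. By (ii), $p_2$ and $p_3$
are plain. By (i), the edge chosen for $L_2,L_3$ ends in one of them, say in
$p_2$. By (ii) applied to $p_2$, its other end is $p_3$. So the elliptic
diagram $\sd{p_1,p_2,p_3}$ is a cycle, which contradicts (E1).
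\end{proof}

\end{document}
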